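# A short proof of Gerhardt's theorem on inverse mean curvature flow in cosmological spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardt proved that, under a strong volume decay condition, inverse mean curvature flow foliates the future of any closed spacelike hypersurface of positive mean curvature in a cosmological spacetime. We give a short proof, which also covers Kröner's extension of the theorem. One application of the maximum principle bounds the gradient and the mean curvature together, and classical linear estimates then continue the flow. We use no evolution equation for the second fundamental form, no Evans–Krylov estimate, no constant mean curvature foliation and no singularity theorem.

## 1. Introduction

Let $(N^{n+1},\bar g)$ be a smooth, connected, globally hyperbolic spacetime with a compact Cauchy hypersurface $\Sigma$. Hypersurfaces are smooth, embedded and connected. For a spacelike hypersurface with future unit normal $\nu$, put $A=-\bar\nabla\nu$ and $H=\operatorname{tr}A$. Thus $H$ is the mean curvature with respect to the past normal, as in [G]. Inverse mean curvature flow (IMCF) is the equation
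$$\dot X=\nu/H .$$

A *time function* is a smooth function $f$ with timelike gradient that increases to the future. We write $\alpha_f=|\bar g(\bar\nabla f,\bar\nabla f)|^{-1/2}$ for its lapse and $H_f$ for the mean curvature of its level sets.

Following [G], $N$ satisfies the *strong volume decay condition* if the future of some compact Cauchy hypersurface has the form $[r_0,r_1)\times\Sigma$, where the first coordinate $r$ is a time function and
$$\alpha_rH_r\ge\varphi(r),\qquad \int_{r_0}^{r_1}\varphi=\infty \tag{1}$$
for some positive continuous $\varphi$. The volumes of the level sets then tend to zero.

**Theorem.** *Let $\Lambda\ge0$, and suppose that $\operatorname{Ric}(V,V)\ge-\Lambda$ for all unit timelike vectors $V$. Let $M_0$ be a closed spacelike hypersurface with $H>\sqrt{n\Lambda}$, and put $h_0=(\min_{M_0}H^2-n\Lambda)^{1/2}$. If $N$ satisfies the strong volume decay condition, then:*

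1. *The IMCF $M_t$ starting at $M_0$ exists for all $t\ge0$ and foliates the future $D^+(M_0)$ by Cauchy hypersurfaces. The parameter $t$ is a time function on $D^+(M_0)$.*
2. *The time function $\tau=1-e^{-t/n}\in[0,1)$ tends to $1$ along every future-inextendible causal curve, and*
$$|M_t|=e^{-t}|M_0|=(1-\tau)^n|M_0| .$$
3. *Every future directed causal curve starting on $M_t$ has length at most $\dfrac n{h_0}(1-\tau)$.*

*Conversely, if the flow exists for all time, then the strong volume decay condition holds.*

### Previous results

The case $\Lambda=0$ is the main theorem of Gerhardt [G], who also assumed a future mean curvature barrier. Kröner [K] removed that assumption and allowed $\Lambda>0$. In doing so he replaced Gerhardt's use of a constant mean curvature foliation by a comparison argument, but he kept the derivative estimates of [G].

The simplest proof known to me is Gerhardt's with Kröner's modification. After bounding the height of the flow and bounding $H$ from below, it needs five steps:

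- a gradient estimate with a doubly exponential weight, based on five preparatory lemmas;
- a second maximum principle argument, using the first, to bound $H$ from above;
- a third, applied to the Simons-type evolution equation of the tensor $A$;
- Krylov's $C^{2,\alpha}$ estimate for fully nonlinear equations;
- Hawking's singularity theorem, or its Andersson–Galloway extension, for assertion 3.

### What is new

The contribution of this paper is the proof. Its core is Proposition 2, which applies the maximum principle once, to
$$Z=\log w+\frac{\log H}{2n+2}-\lambda s-t .$$
Here $s$ is a background time function and $w=ds(\nu)$ measures the gradient. This replaces the first two steps above. The third and fourth are replaced by a short application of linear estimates, and the fifth by one integral.

Several ingredients are borrowed. The weight $\lambda s$ and the eigenvalue inequality (14) come from Bartnik's gradient estimate [B] and its parabolic version by Ecker and Huisken [EH]. In those papers $H$ is already under control. Here it is not, but the term $-t$ supplies exactly the $-H^2$ that (14) requires.

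The height bound and the lower bound for $H$ follow [G, K], and the exhaustion argument is Kröner's. Linear estimates were used for the regularity of IMCF in Euclidean cones by Marquardt [M], and in warped products in [CMXX].

We quote only the basic formulas of hypersurface geometry, the splitting of globally hyperbolic spacetimes, short-time existence, and the three linear estimates stated in Section 4.

## 2. Preliminaries

### Graphs

By [BS] we may write
$$N=\mathbb R\times\Sigma,\qquad \bar g=\alpha^2\big(-ds^2+\sigma_{ij}(s,x)\,dx^idx^j\big),$$
where $s$ is a time function whose level sets are Cauchy hypersurfaces.

Every closed spacelike hypersurface $M$ is a graph $s=u(x)$. Indeed, its projection to $\Sigma$ is a local diffeomorphism, hence a finite covering. The highest points of the fibres form an open and closed subset of $M$, so there is only one sheet.

Future directed causal curves can cross the graph only upwards, and inextendible ones must cross it. Hence $M$ is a Cauchy hypersurface and $D^+(M)=\{s\ge u(x)\}$.

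Let $\nabla$ and $\Delta$ be the gradient and Laplacian of the induced metric $g$, and put $v=(1-\sigma^{ij}u_iu_j)^{1/2}$. Then $\nu=(\alpha v)^{-1}(\partial_s+\sigma^{ij}u_j\partial_i)$, and
$$w:=ds(\nu)=\frac1{\alpha v},\qquad w^2=\alpha^{-2}+|\nabla s|^2. \tag{2}$$

The area density of the graph is $F(x,u,Du)=\alpha^n\sqrt{\det\sigma}\;v$. The Hessian of $F(x,z,p)$ in $p$ is negative definite. With $m=\alpha^{n+1}\sqrt{\det\sigma}$, the first variation of area gives
$$H=\frac1m\big(\partial_i(F_{p_i})-F_z\big)=-a^{ij}(x,u,Du)\,u_{ij}+b(x,u,Du). \tag{3}$$
The coefficients are smooth where $v>0$, and $a^{ij}=-F_{p_ip_j}/m$ is positive definite.

Up to tangential diffeomorphisms, IMCF is the scalar equation
$$u_t=\frac v{\alpha H}. \tag{4}$$
By (3) it is strictly parabolic while $v>0$ and $H>0$. It therefore has a smooth solution with these two properties on a maximal interval $[0,T)$, and $u_t>0$.

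### Comparison at a point of contact

Let $e_1,\dots,e_n$ be orthonormal principal directions at a point, with principal curvatures $\kappa_i$. The Gauss formula $\bar\nabla_YY'=\nabla_YY'-g(AY,Y')\nu$ gives, for any function $f$ on $N$,
$$\Delta f=\sum_i\bar\nabla^2f(e_i,e_i)-H\,df(\nu). \tag{5}$$

Suppose $f$ is a time function. At a critical point of $f|_M$, subtract from (5) the same formula for the level set of $f$. This gives $\Delta f=(H_f-H)/\alpha_f$, so
$$H\ge H_f\ \text{ at a local maximum of }f|_M,\qquad H\le H_f\ \text{ at a local minimum.} \tag{6}$$

### Evolution equations

Let $D_t$ denote differentiation along the normal flow lines. A subscript $t$ always means differentiation at fixed $x\in\Sigma$. The standard variation formulas for a normal velocity $f\nu$ (see [B, EH]) are
$$D_t\,d\mu=-fH\,d\mu,\qquad D_t\nu=\nabla f,\qquad D_tH=-\Delta f+\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)f .$$
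For $f=1/H$ they become $D_t\,d\mu=-d\mu$, $\ H^2D_t\nu=-\nabla H$, and
$$D_tH=\operatorname{div}(H^{-2}\nabla H)+\frac{|A|^2+\operatorname{Ric}(\nu,\nu)}H. \tag{7}$$

## 3. The main estimate

In this section we assume that the flow stays in a compact set $K\subset N$. No curvature condition is needed. Constants $C$ depend only on $n$, $K$ and the background geometry. Put
$$P=H^2D_t-\Delta,\qquad \kappa=\max_i|\kappa_i| .$$

**Lemma 1.** *Along the flow,*
$$Ps\ge-Cw^2, \tag{8}$$
$$P\log H\le|A|^2-|\nabla\log H|^2+Cw^2, \tag{9}$$
$$|\nabla\log w|\le\kappa+Cw, \tag{10}$$
$$P\log w\le\kappa^2-|A|^2+C|A|w+Cw^2. \tag{11}$$

*Proof.* By (2), $|\nabla s|\le w$ and $\alpha w\ge1$. So $\nu$ and the $e_i$ have length at most $\sqrt3\,\alpha w$ in the Riemannian metric $\bar g+2\alpha^2ds^2$. Consequently, any fixed $k$-tensor of $N$ evaluated on these vectors is $O(w^k)$ on $K$.

Write $S=\bar\nabla^2s$. Then (8), (9) and (10) follow from the identities
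$$\begin{aligned}
Ps&=2Hw-\textstyle\sum_iS(e_i,e_i),\\
P\log H&=|A|^2+\operatorname{Ric}(\nu,\nu)-|\nabla\log H|^2,\\
\nabla_iw&=S(e_i,\nu)-\kappa_i\nabla_is ,
\end{aligned}$$
which come from (5), (7) and the definition of $w$ respectively.

For (11), the Gauss formula and the traced Codazzi equation give
$$\Delta\nu=-\operatorname{div}A+|A|^2\nu=-\nabla H+\operatorname{Ric}(\nu)^\top+|A|^2\nu .$$
Differentiating $w=ds(\nu)$ by the product rule, we get
$$\begin{aligned}
H^2D_tw&=HS(\nu,\nu)-ds(\nabla H),\\
\Delta w&=\textstyle\sum_i(\bar\nabla_{e_i}S)(e_i,\nu)-HS(\nu,\nu)-2\sum_i\kappa_iS(e_i,e_i)+ds(\Delta\nu).
\end{aligned}$$
On subtracting, the terms containing $\nabla H$ cancel. Since $H\le\sqrt n\,|A|$, this leaves
$$Pw\le-|A|^2w+C|A|w^2+Cw^3. \tag{12}$$
Now (11) follows from (10), (12) and the identity $P\log w=Pw/w+|\nabla\log w|^2$. ∎

**Proposition 2.** *Let $\varepsilon=1/(2n+2)$. As long as the flow stays in $K$,*
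$$wH^{\varepsilon}\le C(K,M_0)\,e^t. \tag{13}$$

*Proof.* Number the principal curvatures so that $\kappa=|\kappa_1|$. Applying Cauchy–Schwarz to $\kappa_1=H-\kappa_2-\dots-\kappa_n$ gives $\kappa^2\le n(H^2+|A|^2-\kappa^2)$, that is,
$$\kappa^2\le(1-2\varepsilon)\big(|A|^2+H^2\big). \tag{14}$$

For a constant $\lambda\ge1$ to be chosen, let
$$Z=\log w+\varepsilon\log H-\lambda s-t .$$
Since $P(t)=H^2$, Lemma 1 and (14) give
$$\begin{aligned}
PZ&\le\big(\kappa^2-|A|^2-H^2\big)+\varepsilon|A|^2-\varepsilon|\nabla\log H|^2+C|A|w+C\lambda w^2\\
&\le-\varepsilon|A|^2-\varepsilon|\nabla\log H|^2+C|A|w+C\lambda w^2 ,
\end{aligned}$$
with $C$ independent of $\lambda$.

Suppose that the maximum of $Z$ over a compact time interval $[0,T']$ is attained at a positive time. At that point $PZ\ge0$, so Young's inequality gives
$$|A|+|\nabla\log H|\le C\sqrt\lambda\,w. \tag{15}$$
Also $\nabla Z=0$ there, so by (10) and (15)
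$$\lambda|\nabla s|\le|\nabla\log w|+\varepsilon|\nabla\log H|\le C_0\sqrt\lambda\,w,$$
where $C_0\ge1$ is independent of $\lambda$ and $T'$.

Choose $\lambda=4C_0^2$. Then $|\nabla s|\le w/2$ at the maximum point, and (2) gives $w\le2/\alpha\le C$ there. By (15), also $H\le\sqrt n\,|A|\le C$ there. Hence $Z\le C$ at that point.

It follows that $Z\le\max\{C,\max_{M_0}Z\}$ everywhere. Since $s$ is bounded on $K$, this proves (13). ∎

## 4. Continuation of the flow

We use three classical interior estimates for linear equations. In each, $\zeta$ is a bounded smooth function on a ball or parabolic cylinder, and $(c^{ij})$ is symmetric, bounded and uniformly positive definite. The conclusions hold at positive distance from the boundary (the parabolic boundary, for a cylinder). The constants depend only on the domain, that distance and the stated bounds.

- **De Giorgi–Nash** ([LSU, Ch. III, Thm. 10.1]; time-independent case: [GT, Thm. 8.24]). Suppose $\zeta_t-\partial_i(c^{ij}\zeta_j+f^i)=d^i\zeta_i+f$, with $d^i,f^i,f$ bounded in $L^q$ for some $q>n+2$. Then $\zeta$ is bounded in $C^{\beta,\beta/2}$ for some $\beta\in(0,1)$.
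- **Calderón–Zygmund** ([GT, Thm. 9.11]). If $c^{ij}$ is bounded in $C^\beta$ and $c^{ij}\zeta_{ij}$ is bounded, then $\zeta$ is bounded in $W^{2,q}$ for every $q<\infty$.
- **Schauder** ([LSU, Ch. IV, Thm. 10.1]). If $c^{ij}$ and $\zeta_t-c^{ij}\zeta_{ij}$ are bounded in $C^{\beta,\beta/2}$, then $\zeta$ is bounded in $C^{2+\beta,1+\beta/2}$.

**Proposition 3.** *If the maximal flow stays in a compact set and $\inf H>0$, then $T=\infty$.*

*Proof.* Suppose $T<\infty$. Both $w\ge1/\alpha$ and $H$ have positive lower bounds, so (13) bounds both from above. Thus $v$ is bounded away from zero, (3) is uniformly elliptic, and $u_t$ is bounded.

We work in finitely many coordinate cylinders covering $[T/2,T)\times\Sigma$, shrinking them as needed. All bounds below are uniform as $t\uparrow T$.

*Step 1: $Du$ is Hölder continuous.* At a fixed time, differentiating (3) gives
$$\partial_i\big(F_{p_ip_j}\,\partial_ju_k\big)=\partial_k(mH+F_z)-\partial_i\big(F_{p_ix^k}+F_{p_iz}u_k\big).$$
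The right side is the divergence of a bounded vector field, so De Giorgi–Nash bounds $Du(t,\cdot)$ in $C^\beta$. Calderón–Zygmund, applied to $a^{ij}u_{ij}=b-H$, then bounds $D^2u(t,\cdot)$ in every $L^q$ with $q<\infty$.

For continuity in time, apply the elementary inequality
$$\|D\zeta\|_\infty\le C\big(\delta^{-1}\|\zeta\|_\infty+\delta^\beta[D\zeta]_\beta\big)$$
to $\zeta=u(t,\cdot)-u(t',\cdot)$, with $\delta=|t-t'|^{1/2}$ small. Since $u_t$ is bounded, this bounds $Du$ in $C^{\beta,\beta/2}$.

*Step 2: $H$ is Hölder continuous.* In graph coordinates, (7) reads
$$H_t-\partial_i\big(H^{-2}g^{ij}H_j\big)=\Big(\frac{g^{ij}\,\partial_j\log F}{H^2}-\frac{\nu^i}H\Big)H_i+\frac{|A|^2+\operatorname{Ric}(\nu,\nu)}H .$$
The coefficient of $H_i$ and the last term are both $O(1+|D^2u|^2)$, so by Step 1 they are bounded in every $L^q$ with $q<\infty$. After decreasing $\beta$, De Giorgi–Nash bounds $H$ in $C^{\beta,\beta/2}$.

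*Step 3: higher derivatives.* By (3) and (4),
$$u_t-a^{ij}u_{ij}=\frac v{\alpha H}+H-b .$$
The coefficients and the right side are bounded in $C^{\beta,\beta/2}$, so Schauder bounds $u$ in $C^{2+\beta,1+\beta/2}$. Differentiating (4) and applying Schauder repeatedly bounds all derivatives of $u$.

Hence $M_t$ converges smoothly, as $t\uparrow T$, to a spacelike graph with $H>0$. Short-time existence extends the flow beyond $T$, a contradiction. ∎

## 5. Proof of the theorem

**Lower bound for $H$.** By (7) and $|A|^2\ge H^2/n$,
$$D_tH\ge\operatorname{div}(H^{-2}\nabla H)+\frac Hn-\frac\Lambda H .$$
Comparison with the solution of $h'=h/n-\Lambda/h$, $\ h(0)=\min_{M_0}H$, gives
$$H\ge\big(n\Lambda+h_0^2e^{2t/n}\big)^{1/2}\ge h_0e^{t/n}. \tag{16}$$

**Existence for all time.** With $r$ and $\varphi$ as in (1), put $\rho=\int_{r_0}^r\varphi$ on $\{r\ge r_0\}$ and $\rho=0$ on the rest of $N$.

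Suppose that the maximum of $\rho-2t$ along the flow, over a compact time interval $[0,T']$, is attained at a positive time. At that point $\rho>0$, and $r|_{M_t}$ has a local maximum. By (6) and (1),
$$2\le D_t\rho=\frac{\varphi(r)}{\alpha_rH}\le\frac{\varphi(r)}{\alpha_rH_r}\le1,$$
which is impossible. Hence $\rho\le\max_{M_0}\rho+2t$.

If $T$ were finite, then, since $\int\varphi=\infty$, the flow would stay in the compact region between $M_0$ and a level set of $r$. Together with (16), this contradicts Proposition 3. So $T=\infty$.

**Foliation.** At a minimum point of $u(t,\cdot)$, (6) and (16) give $H_s\ge h_0e^{t/n}$. The function $H_s$ is bounded on each compact slab $[s_1,s_2]\times\Sigma$. Therefore the increasing function $\min_\Sigma u(t,\cdot)$ tends to infinity.

Since $u_t>0$, the map $(t,x)\mapsto(u(t,x),x)$ is a diffeomorphism from $[0,\infty)\times\Sigma$ onto $D^+(M_0)$. In coordinates carried along the normal flow lines,
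$$\bar g=-H^{-2}dt^2+g(t), \tag{17}$$
so $t$ is a time function. Each leaf is a Cauchy hypersurface by Section 2. This proves assertion 1.

**Volume.** Because the leaves are Cauchy, $t\to\infty$ and $\tau\to1$ along every future-inextendible causal curve. The equation $D_t\,d\mu=-d\mu$ gives $|M_t|=e^{-t}|M_0|$. This proves assertion 2.

**Length.** Let $\gamma$ be a future directed causal curve starting on $M_{t_0}$. By (17) and (16),
$$L(\gamma)\le\int_\gamma\frac{dt}H\le\frac1{h_0}\int_{t_0}^\infty e^{-t/n}\,dt=\frac n{h_0}\big(1-\tau(t_0)\big).$$
This proves assertion 3. For $\Lambda=0$ the constant is $n/\min_{M_0}H$, as in [G].

**Converse.** The proof of the foliation used only (16) and $T=\infty$. So if the flow exists for all time, then (17) holds on $D^+(M_0)$, and (1) holds with $r=t$ and $\varphi=1$. By (16), the leaves also form a future mean curvature barrier. ∎

## References

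[B] R. Bartnik, *Existence of maximal surfaces in asymptotically flat spacetimes*, Comm. Math. Phys. 94 (1984), 155–175.

[BS] A. N. Bernal and M. Sánchez, *Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes*, Comm. Math. Phys. 257 (2005), 43–50.

[CMXX] L. Chen, J. Mao, N. Xiang and C. Xu, *Inverse mean curvature flow inside a cone in warped products*, arXiv:1705.04865.

[EH] K. Ecker and G. Huisken, *Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes*, Comm. Math. Phys. 135 (1991), 595–613.

[G] C. Gerhardt, *The inverse mean curvature flow in cosmological spacetimes*, Adv. Theor. Math. Phys. 12 (2008), 1183–1207; arXiv:math/0403097.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[K] H. Kröner, *A note on inverse mean curvature flow in cosmological spacetimes*, arXiv:1211.5046.

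[LSU] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Transl. Math. Monographs 23, Amer. Math. Soc., 1968.

[M] T. Marquardt, *Inverse mean curvature flow for star-shaped hypersurfaces evolving in a cone*, J. Geom. Anal. 23 (2013), 1303–1313.
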